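\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem~\ref{main}}
\newtheorem*{introdict}{Theorem~\ref{dictionary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{example}[theorem]{Example}

\newcommand{\FI}{\mathsf{FI}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\FIV}{\mathsf{FI}\mathcal{V}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cf}{\mathbf{C}}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\Df}{\mathbf{D}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\Tow}{\mathrm{Tow}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
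\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator*{\tocofib}{tocofib}

\title{A Short Proof of the Reconstruction Theorem in FI-Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Arro's theorem that tame formal Taylor towers of
functors $\FI\to\V$, with $\V$ stable and presentable, are classified by their
$\FI$-objects of Taylor coefficients. The proof rests on one observation: the
$n$th Taylor coefficient is left adjoint to left Kan extension from $\Sy_n$.
It computes mapping spectra whenever the target alone is tame.

We then recover a functor from its coefficients when it is the limit of its
Taylor tower and that tower is tame, and we show by example that being a limit
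of polynomial functors does not suffice. We also give a short derivation of
the dictionary between Taylor coefficients and representation stability.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Outline}

We reprove the reconstruction theorem of Arro's $\FI$-calculus \cite{Arro}.
This calculus studies $\FI$-objects, that is, functors from the category $\FI$
of finite sets and injections to a stable presentable $\infty$-category $\V$.
The theorem says that, when certain norm maps are invertible, a Taylor tower
holds the same information as its $\FI$-object of Taylor coefficients. We take
our definitions from \cite{Arro} but use none of its results.

In Section~\ref{secpoly} we show that the $n$-polynomial $\FI$-objects are
generated by the left Kan extensions $\Lan_kA$ of $\Sy_k$-objects with
$k\le n$. In Section~\ref{seccoeff} we deduce that the $n$th Taylor
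coefficient $\Cf_n$ begins a chain of adjoints
\[
  \Cf_n\dashv\Lan_n\dashv\Res_n\dashv\Ran_n .
\]
The Yoneda lemma then produces the aggregate coefficient functor $\Cf$, with
$\Res_n\Cf\cong\Cf_n$. Tameness of $A$ gives $\Cf\Lan_nA\cong\Ran_nA$, so that
\[
  \Map(E,\Lan_nA)\cong\Map(\Cf_nE,A)\cong\Map(\Cf E,\Cf\Lan_nA).
\]
Exactness and a passage to the limit finish the proof. Write $\Tow$ for the
$\infty$-category of formal Taylor towers.

\begin{intromain}
If $E,W\in\Tow$ and $W$ is tame, then
$\Cf:\Map(E,W)\to\Map(\Cf E,\Cf W)$ is invertible. In particular, $\Cf$
restricts to an equivalence
\[
  \Tow^{\mathrm{Tame}}\simeq\FIV^{\mathrm{coTame}} .
\]
If all $\Sy_n$-objects are tame for all $n$, then $\Cf:\Tow\to\FIV$ is an
equivalence.
\end{intromain}

The two equivalences are those of \cite[\S3.4]{Arro}; the first assertion is a
slight strengthening. The argument in \cite{Arro} calculates the polynomial
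approximations, layers and coefficients of representable functors. It then
describes a right adjoint to $\Cf$ by an end, checks the unit on
representables, and transports that check through three squares involving
orbits, fixed points and norm maps. The adjunction $\Cf_n\dashv\Lan_n$ replaces
all of these steps. In particular, we need no compatibility between the norm
map and any functor or unit. We keep from \cite{Arro} the reduction to the
objects $\Lan_nA$ and the final passage to towers.

Over $\Q$ the theorem has an abelian precursor due to Sam and Snowden
\cite[Theorem~2.5.1]{SS}, of which Patzt and Wiltshire-Gordon gave an integral
form \cite[Theorem~B]{PW}. The argument closest to ours is the proof of the
Sam--Snowden theorem by Gan, Li and Xi \cite{GLX}. Our formula
\eqref{nakayama} exhibits $\Cf$ as a derived version of their Nakayama functor,
and our proof of essential surjectivity follows their induction on support.
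They work in characteristic zero and take as input the Noetherian property and
the injectivity of finitely generated projectives; neither is needed here.
Related classifications in Goodwillie calculus appear in \cite{AC}.

The proof of Theorem~\ref{main} ends in \S\ref{secrec}. In \S\ref{sechomg} we
obtain Arro's classifications of homogeneous objects and of self-tame towers.
In \S\ref{secanly} we pass from towers to $\FI$-objects, and here a correction
is needed. An $\FI$-object with tame Taylor tower is recovered from its
coefficients provided that it is the limit of that tower. According to
\cite[\S2.2]{Arro}, every iterated limit of polynomial objects is the limit of
its Taylor tower, and such ``analytic'' objects are equivalent to
``convergent'' towers. Proposition~\ref{counter} shows that both assertions
fail, even rationally, as does the equivalence between analytic and torsion
objects deduced from them in \cite[\S3.4]{Arro}.

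In Section~\ref{secrep} we take $\V$ to be the derived $\infty$-category
$D(\Q)$ and prove the dictionary of \cite[\S4.2]{Arro}, stated there for sets
of size at least $2n$. The proof uses neither the wedge-of-spheres theorem nor
the Kostka number calculation of \cite{Arro}.

\begin{introdict}
Let $E$ be $n$-homogeneous with values in $D(\Q)$. On sets of size at least
$2n-1$, the $\FI$-module $H_iE$ is the weight $n$ part of
$\Lan_nH_i\Cf_nE$. In particular, if $\Cf_nE\cong V(\mu)$, then
$E\cong V(\mu)_\bullet$ on such sets.
\end{introdict}

\subsection{Review of stable \texorpdfstring{$\infty$}{infinity}-categories}

We write $\Map$ for mapping spectra. Finite limits and colimits have their
usual meaning \cite{HTT}. A \emph{stable subcategory} is a full subcategory
closed under both, and under isomorphism. The objects at which a natural
transformation of exact functors is invertible form a stable subcategory.

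A cube in a stable $\infty$-category is Cartesian if and only if it is
coCartesian \cite[Proposition~1.2.4.13]{HA}, that is, if and only if its total
cofiber vanishes. Total cofibers can be formed one direction at a time. Hence
a cube is Cartesian if all its edges in some direction are invertible, or if
two opposite faces are Cartesian.

For a finite group $G$ acting on an object $X$ of a stable presentable
$\infty$-category there is a norm map $X_{hG}\to X^{hG}$, whose cofiber is the
Tate construction \cite[\S6.1.6]{HA}.

\subsection{Notation}

Fix a stable presentable $\infty$-category $\V$ and put $\FIV=\Fun(\FI,\V)$.
We also write $n$ for the set $\{1,\dots,n\}$. For a finite set $K$ and
$X\in\V$, let $K\otimes X$ and $K\pitchfork X$ be the sum and the product of
copies of $X$ indexed by $K$. The representable $\FI$-object
$F_{S,X}=\FI(S,-)\otimes X$ satisfies $\Map(F_{S,X},E)\cong\Map(X,E(S))$.

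Let $\Sy_n\subseteq\FI$ be the groupoid of $n$-element sets; an
\emph{$\Sy_n$-object} is a functor $A:\Sy_n\to\V$. Restriction $\Res_n$ to this
full subcategory has fully faithful left and right adjoints $\Lan_n$ and
$\Ran_n$. The pointwise formula for Kan extensions gives
\begin{equation}\label{lansum}
  \Lan_nA(S)\cong\bigoplus_{T\subseteq S,\ |T|=n}A(T).
\end{equation}
If we regard $A$ as an object with an action of the symmetric group and use
diagonal actions, it also gives
\begin{equation}\label{kan}
  \Lan_nA\cong(F_{n,A})_{h\Sy_n},\qquad
  \Ran_nA\cong\bigl(\FI(-,n)\pitchfork A\bigr)^{h\Sy_n}.
\end{equation}
Thus $\Lan_nA$ vanishes on sets of size less than $n$, and $\Ran_nA$ on sets
of size greater than $n$.

Let $\Supp_n\subseteq\FIV$ consist of the objects vanishing on sets of size
greater than $n$. Right Kan extension from the full subcategory $\FI_{\le n}$
of sets of size at most $n$ is extension by zero. Restriction therefore
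identifies $\Supp_n$ with $\Fun(\FI_{\le n},\V)$.

\section{Polynomial objects and their towers}\label{secpoly}

\subsection{Generators for polynomial objects}

\begin{definition}
Pairwise disjoint finite sets $S,J_1,\dots,J_r$ determine a
\emph{semi-standard $r$-cube} in $\FI$, sending $I\subseteq r$ to
$S\cup\bigcup_{i\in I}J_i$. It is \emph{standard} if every $J_i$ is a
singleton. For $n\ge-1$, an $\FI$-object is \emph{$n$-polynomial} if it carries
standard $(n+1)$-cubes to Cartesian cubes. These objects form the full
subcategory $\Exc_n\subseteq\FIV$.
\end{definition}

By the facts on cubes recalled above,
$0=\Exc_{-1}\subseteq\Exc_0\subseteq\cdots$, and each $\Exc_n$ is closed under
limits and colimits. It is the right orthogonal of a set of objects, namely the
total cofibers of $F_{-,X}$ on standard $(n+1)$-cubes, with $X$ in a set of
generators of $\V$. So it has a reflection $\Pf_n$
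\cite[Proposition~5.5.4.15]{HTT}, which preserves colimits as an endofunctor
of $\FIV$.

\begin{lemma}\label{cubes}
If $k<r$, then $\Lan_kA$ carries semi-standard $r$-cubes to Cartesian cubes.
In particular, $\Lan_kA$ is $k$-polynomial.
\end{lemma}

\begin{proof}
By \eqref{lansum}, the resulting cube is a sum indexed by the $k$-element
subsets $T$ of the last vertex. The summand for $T$ is constantly $A(T)$ on
the vertices containing $T$ and is zero elsewhere. Since $k<r$, the set $T$
misses some $J_i$. All edges of that summand in direction $i$ are then
invertible.
\end{proof}

The next proof is the usual skeletal filtration, read through its quotients.

\begin{lemma}\label{generate}
$\Exc_n$ is the stable subcategory generated by the objects $\Lan_kA$ with
$k\le n$. Consequently, $\Map(E,W)=0$ whenever $E\in\Exc_n$ and $W$ vanishes
on $\FI_{\le n}$.
\end{lemma}

\begin{proof}
These objects lie in $\Exc_n$ by Lemma~\ref{cubes}. Given $E\in\Exc_n$, put
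$E^0=E$ and
\[
  E^{k+1}=\cofib\bigl(\Lan_k\Res_kE^k\to E^k\bigr),\qquad 0\le k\le n .
\]
Inductively, $E^k$ is $n$-polynomial and vanishes on sets of size less than
$k$. Every set of size greater than $n$ is the last vertex of a standard
$(n+1)$-cube, whose other vertices are smaller. Induction on size therefore
gives $E^{n+1}=0$, which proves the first claim. The second follows because
$\Map(\Lan_kA,W)\cong\Map(A,\Res_kW)$.
\end{proof}

\subsection{Formal Taylor towers}

\begin{definition}
The $\infty$-category of \emph{formal Taylor towers} is
\[
  \Tow=\lim\bigl(\cdots\to\Exc_2\xrightarrow{\Pf_1}\Exc_1
  \xrightarrow{\Pf_0}\Exc_0\bigr).
\]
An object $E$ has \emph{stages} $E_n\in\Exc_n$ with $\Pf_nE_{n+1}\cong E_n$,
and $\Map(E,W)\cong\lim_n\Map(E_n,W_n)$. The \emph{Taylor tower} of an
$\FI$-object $E$ is $\Pf E=(\Pf_nE)_n$.
\end{definition}

\section{Taylor coefficients}\label{seccoeff}

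\subsection{Coefficients as left adjoints}

\begin{definition}
For $E\in\FIV$, let $\tau_nE$ be the $\Sy_n$-object
$S\mapsto\tocofib_{T\subseteq S}E(T)$. The \emph{$n$th Taylor coefficient} of
$E$ is $\Cf_nE=\tau_n\Pf_nE$.
\end{definition}

The functor $\tau_n$ is the stable form of $\FI$-homology \cite{CE}. It is
exact and kills $\Exc_{n-1}$. Hence $\Cf_n\cong\tau_n\Df_n$, where
$\Df_n=\fib(\Pf_n\to\Pf_{n-1})$; this is the definition in
\cite[\S3.1]{Arro}.

\begin{proposition}\label{adjoint}
There is a natural isomorphism $\Cf_n\Lan_nA\cong A$, and for every $E\in\FIV$
the map
\[
  \Cf_n:\Map(E,\Lan_nA)\to\Map(\Cf_nE,\Cf_n\Lan_nA)
\]
is invertible. Thus $\Cf_n$ is left adjoint to $\Lan_n$.
\end{proposition}

\begin{proof}
Since $\Lan_nA$ is $n$-polynomial and vanishes on sets of size less than $n$,
we have $\Cf_n\Lan_nA\cong\tau_n\Lan_nA\cong\Res_n\Lan_nA\cong A$.

Neither side of the displayed map changes when $E$ is replaced by $\Pf_nE$,
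and both are exact in $E$. By Lemma~\ref{generate} we may take $E=\Lan_kB$
with $k\le n$. If $k<n$, both sides vanish, because $\Res_k\Lan_nA=0$ and
$\Cf_nE=\tau_nE=0$. If $k=n$, the map is invertible because $\Lan_n$ is fully
faithful and $\Cf_n\Lan_n\cong\mathrm{id}$.
\end{proof}

\subsection{Assembling the coefficients}

Let $|S|=n$. Then $F_{S,X}\cong\Lan_n(\Sy_n(S,-)\otimes X)$. Inverting
bijections and identifying finite sums with products gives
$\Sy_n(S,-)\otimes X\cong\Sy_n(-,S)\pitchfork X$, and as a functor of $X$ the
latter is right adjoint to evaluation at $S$. Proposition~\ref{adjoint}
therefore yields
\[
  \Map(E,F_{S,X})\cong\Map(\Cf_nE(S),X),
\]
naturally in $E$, $X$ and $S\in\Sy_n$. The left side is functorial in
\emph{all} injections of $S$, and we have just seen that it is corepresentable
in $X$. The Yoneda lemma now permits the following definition.

\begin{definition}
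The \emph{aggregate coefficient functor} $\Cf:\FIV\to\FIV$ is determined by
\begin{equation}\label{nakayama}
  \Map(\Cf E(S),X)\cong\Map(E,F_{S,X}),
\end{equation}
naturally in $E$, $X$ and $S\in\FI$. By construction, $\Res_n\Cf\cong\Cf_n$.
\end{definition}

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item[(a)] $\Cf$ preserves colimits, and $\Cf F_{T,Y}\cong\FI(-,T)\pitchfork Y$
naturally in $T$ and $Y$.
\item[(b)] $\Cf E\to\Cf\Pf_nE$ is invertible on $\FI_{\le n}$, and
$\Cf\Pf_nE\in\Supp_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The right side of \eqref{nakayama} turns colimits in $E$ into limits. For
$E=F_{T,Y}$ it is $\Map(Y,K\otimes X)$ with $K=\FI(S,T)$. Since $K$ is finite,
both natural maps
\[
  \Map(Y,K\otimes X)\leftarrow K\otimes\Map(Y,X)\to\Map(K\pitchfork Y,X)
\]
are invertible.

(b) If $|S|\le n$, then $F_{S,X}$ is $n$-polynomial, so $\Map(-,F_{S,X})$
inverts $E\to\Pf_nE$. If $|S|>n$, then $F_{S,X}$ vanishes on $\FI_{\le n}$, so
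$\Map(\Pf_nE,F_{S,X})=0$ by Lemma~\ref{generate}.
\end{proof}

A colimit-preserving functor on $\FIV$ is determined by its restriction along
$(T,Y)\mapsto F_{T,Y}$, so (a) identifies $\Cf$ with the functor of
\cite[\S3.2]{Arro}. By (b), the functors
$\Cf:\Exc_n\to\Supp_n\simeq\Fun(\FI_{\le n},\V)$ carry reflection to
restriction. Their limit over $n$ is a functor
\[
  \Cf:\Tow\to\lim_n\Fun(\FI_{\le n},\V)\simeq\FIV .
\]
It sends $E$ to $\lim_n\Cf E_n$, as in \cite{Arro}, and $\Cf\Pf\cong\Cf$. Its
effect on mapping spectra is
\begin{equation}\label{towermap}
  \Map(E,W)\cong\lim_n\Map(E_n,W_n)\to
  \lim_n\Map(\Cf E_n,\Cf W_n)\cong\Map(\Cf E,\Cf W).
\end{equation}

\subsection{Reconstruction of towers}\label{secrec}

\begin{definition}
An $\Sy_n$-object $A$ is \emph{tame} if the norm map
\[
  \bigl(\FI(-,n)\pitchfork A\bigr)_{h\Sy_n}\to
  \bigl(\FI(-,n)\pitchfork A\bigr)^{h\Sy_n}
\]
is invertible. A polynomial $\FI$-object is \emph{tame} if it lies in the
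stable subcategory generated by the $\Lan_kA$ with $k\ge0$ and $A$ tame. This
includes the finite colimits of such objects considered in \cite{Arro}. A
tower is \emph{tame} if its stages are. We write $\Tow^{\mathrm{Tame}}$ for the
full subcategory of tame towers and $\FIV^{\mathrm{coTame}}$ for the full
subcategory of $\FIV$ on its essential image under $\Cf$.
\end{definition}

\begin{theorem}\label{main}
If $E,W\in\Tow$ and $W$ is tame, then
$\Cf:\Map(E,W)\to\Map(\Cf E,\Cf W)$ is invertible. In particular, $\Cf$
restricts to an equivalence
\[
  \Tow^{\mathrm{Tame}}\simeq\FIV^{\mathrm{coTame}} .
\]
If all $\Sy_n$-objects are tame for all $n$, then $\Cf:\Tow\to\FIV$ is an
equivalence.
\end{theorem}

\begin{proof}
First let $E$ be any $\FI$-object and let $W=\Lan_nA$ with $A$ tame. By
\eqref{kan} and Lemma~\ref{basic}(a),
\[
  \Cf W\cong\bigl(\FI(-,n)\pitchfork A\bigr)_{h\Sy_n}
  \cong\bigl(\FI(-,n)\pitchfork A\bigr)^{h\Sy_n}\cong\Ran_nA .
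\]
Consider the maps
\[
  \Map(E,W)\xrightarrow{\ \Cf\ }\Map(\Cf E,\Cf W)
  \xrightarrow{\ \Res_n\ }\Map(\Cf_nE,\Cf_nW).
\]
The second is invertible because $\Cf W$ lies in the essential image of the
fully faithful right adjoint of $\Res_n$. The composite is invertible by
Proposition~\ref{adjoint}. Hence the first is invertible. Since $\Cf$ is exact,
the same holds for every tame polynomial $W$. Now \eqref{towermap} gives the
first assertion, and with it the second.

Suppose that all $\Sy_k$-objects are tame for all $k$. By
Lemma~\ref{generate}, all polynomial objects are tame, so
$\Cf:\Exc_n\to\Supp_n$ is fully faithful and exact. Its essential image is
thus a stable subcategory containing $\Ran_kA$ for all $k\le n$ and all $A$.
For $M\in\Supp_k$, the fiber of $M\to\Ran_k\Res_kM$ lies in $\Supp_{k-1}$.
Starting from $\Supp_{-1}=0$, induction on $k$ shows that the image is all of
$\Supp_n$. So $\Cf:\Tow\to\FIV$ is a limit of equivalences.
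\end{proof}

\begin{example}
The last assertion applies whenever all norm maps for finite groups are
invertible in $\V$. This is so if $\V$ is $\Q$-linear, and also if $\V$ is the
$\infty$-category of $K(m)$-local spectra \cite{GS,HS}.
\end{example}

\subsection{Homogeneous objects and self-tame towers}\label{sechomg}

An object $E\in\Exc_n$ is \emph{$n$-homogeneous} if $\Pf_{n-1}E=0$, or
equivalently if $\Map(E,-)$ vanishes on $\Exc_{n-1}$.

\begin{corollary}\label{homg}
$\Cf_n$ is an equivalence from $n$-homogeneous objects to $\Sy_n$-objects, with
inverse $\Df_n\Lan_n$.
\end{corollary}

\begin{proof}
For $n$-homogeneous $E$ we have
\[
  \Map(E,\Df_n\Lan_nA)\cong\Map(E,\Lan_nA)\cong\Map(\Cf_nE,A).
\]
The counit $\Cf_n\Df_n\Lan_nA\to\Cf_n\Lan_nA\cong A$ of this adjunction is
invertible. It remains to see that $\Cf_n$ is conservative, or, by exactness,
that $\Cf_nE=0$ forces $E=0$. The proof of Lemma~\ref{generate} gives a map
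$E\to E^n\cong\Lan_nB$ with $(n-1)$-polynomial fiber. Thus $B\cong\Cf_nE=0$,
so $E\in\Exc_{n-1}$ and $E\cong\Pf_{n-1}E=0$.
\end{proof}

Call a tower $E$ \emph{self-tame} if
$\Cf:\Map(E_m,E_n)\to\Map(\Cf E_m,\Cf E_n)$ is invertible for all $m$ and $n$.
(In \cite[\S3.4]{Arro} this condition is written with symbols $\mathbf Q_nE$
that are defined there only for $\FI$-objects; we read them as the stages. We
also read the domain of the ensuing equivalence as the self-tame towers.)

\begin{corollary}
$\Cf$ induces an equivalence from the maximal $\infty$-groupoid of self-tame
towers to that of their essential image in $\FIV$.
\end{corollary}

\begin{proof}
Let $E$ and $W$ be self-tame. We must compare the space of isomorphisms
$E\to W$ with that of isomorphisms $\Cf E\to\Cf W$. Both are empty unless
$\Cf E\cong\Cf W$. In that case Corollary~\ref{homg} gives
$\fib(E_n\to E_{n-1})\cong\fib(W_n\to W_{n-1})$ for all $n$. So every $W_n$
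lies in the stable subcategory generated by the stages of $E$, on which $\Cf$
is fully faithful. By \eqref{towermap}, $\Cf$ is fully faithful on the full
subcategory of $\Tow$ spanned by $E$ and $W$.
\end{proof}

\subsection{Analytic objects}\label{secanly}

For $W\in\FIV$ put $\widehat W=\lim_n\Pf_nW$, and call $W$ \emph{complete} if
$W\to\widehat W$ is invertible.

\begin{corollary}\label{complete}
If $\Pf W$ is tame, then $\Map(\Cf E,\Cf W)\cong\Map(E,\widehat W)$ for every
$E\in\FIV$, compatibly with the maps from $\Map(E,W)$. Hence $\Cf$ is fully
faithful on complete objects with tame Taylor tower, and such an object is
recovered by the formula
\[
  \Map(X,W(S))\cong\Map\bigl(\FI(-,S)\pitchfork X,\Cf W\bigr).
\]
\end{corollary}

\begin{proof}
We have
$\Map(E,\widehat W)\cong\lim_n\Map(\Pf_nE,\Pf_nW)\cong\Map(\Pf E,\Pf W)$.
Apply Theorem~\ref{main}, and take $E=F_{S,X}$ for the formula.
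\end{proof}

In \cite{Arro}, an $\FI$-object is called \emph{analytic} if it lies in the
reflective subcategory generated by the polynomial objects. Thus any product
of polynomial objects is analytic. A tower is called \emph{convergent} if it is
a colimit of eventually constant towers. The next result shows that
``complete'' cannot be replaced by ``analytic'' in Corollary~\ref{complete}.
Like Neeman's example \cite{Nee}, it exploits the fact that a product of
torsion modules need not be torsion.

\begin{proposition}\label{counter}
Let $\V$ be the $\infty$-category of spectra or $D(\Q)$. There is a convergent
tower $Y$ with $\Pf(\lim Y)\not\cong Y$, and there is a product of polynomial
objects which is not complete. For $\V=D(\Q)$, the functor $\Cf$ is not fully
faithful on analytic objects.
\end{proposition}

\begin{proof}
Let $\mathbf 1$ be the unit of $\V$, and put $R=\pi_0\mathbf 1$ and
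$F_S=F_{S,\mathbf 1}$. For $N\ge1$ let
\[
  B_N=\tocofib_{I\subseteq N}F_{I\times N},
\]
where the cube is contravariant in $I$ and has last vertex $F_\emptyset$. This
object is polynomial. The cube $I\mapsto I\times N$ is a semi-standard
$N$-cube, so by Lemmas~\ref{cubes} and~\ref{generate} the functor
$\Map(B_N,-)$ vanishes on $\Exc_{N-1}$. Thus $\Pf_nB_N=0$ for $n<N$. Moreover,
$B_N$ is connective, and $\pi_0B_N$ is the cokernel of
$\bigoplus_{i\in N}\pi_0F_{\{i\}\times N}\to\pi_0F_\emptyset$. So $\pi_0B_N$ is
constantly $R$ on sets of size less than $N$ and is zero on all other sets.

Put $U=\bigoplus_NB_N$ and $W=\prod_NB_N$. Then $\Pf_0U=0$. On the other hand,
$W$ is connective and $\pi_0W(S)=\prod_{N>|S|}R$ maps naturally onto the nonzero
group $\prod_NR/\bigoplus_NR$. So $W$ has a nonzero map to a constant functor,
and $\Pf_0W\ne0$.

The sum $\Pf_nU=\bigoplus_N\Pf_nB_N$ has finitely many nonzero terms, so it is
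also a product. Taking the limit over $n$ shows that the composite
\begin{equation}\label{retract}
  \widehat U\to\widehat W\to\prod_N\widehat{B_N}\cong W
\end{equation}
is invertible. The tower $Y=\Pf U=\bigoplus_N\Pf B_N$ is convergent, and
$Y_0=0$ while $\Pf_0(\lim Y)\cong\Pf_0W\neq0$.

The map $\widehat W\to W$ in \eqref{retract} is a retraction of
$W\to\widehat W$. If $W$ were complete, $\widehat U\to\widehat W$ would
therefore be invertible, and $K=\cofib(U\to W)$ would satisfy $\widehat K=0$.
The reflection $K\to\Pf_0K$ factors through $\widehat K$, so this would force
$\Pf_0K=0$. But $\Pf_0K\cong\Pf_0W\ne0$.

Finally, all towers in $D(\Q)$ are tame. Corollary~\ref{complete} then
identifies $\Map(F_S,W)\to\Map(\Cf F_S,\Cf W)$ with $W(S)\to\widehat W(S)$,
which is not invertible for some $S$.
\end{proof}

The step of \cite[\S2.2]{Arro} that fails is the lemma asserting that the limit
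of a tower of reflections is again a reflection.

\section{Representation stability}\label{secrep}

In this section $\V=D(\Q)$, and vector spaces are placed in degree zero. We use
weights and coinvariants in the manner of Church, Ellenberg and Farb
\cite[\S3]{CEF}.

\begin{recollection}\label{weights}
The irreducible representation $V(\lambda)$, for $\lambda\vdash k$, has
\emph{weight} $k-\lambda_1$. By the branching rule, if its weight is at most
$w\le k$, then its restriction to $\Sy_{k-w}$ contains the trivial
representation.

Let $\mu\vdash n$. By Pieri's rule, $\Lan_nV(\mu)(k)$ is the sum of the
$V(\lambda)$ with $\lambda\vdash k$ and
$\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. All of them have weight at
most $n$. The weight $n$ part is $V(k-n,\mu_1,\mu_2,\dots)$ if $k\ge n+\mu_1$,
and is zero otherwise. These parts form the sub-$\FI$-module
$V(\mu)_\bullet\subseteq\Lan_nV(\mu)$ of \cite[Proposition~3.4.1]{CEF}.
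\end{recollection}

Since $H_i\Lan_kA\cong\Lan_kH_iA$, Lemma~\ref{generate} shows that the homology
of an $n$-polynomial object has only constituents of weight at most $n$.

\begin{theorem}\label{dictionary}
Let $E$ be $n$-homogeneous with values in $D(\Q)$. On sets of size at least
$2n-1$, the $\FI$-module $H_iE$ is the weight $n$ part of
$\Lan_nH_i\Cf_nE$. In particular, if $\Cf_nE\cong V(\mu)$, then
$E\cong V(\mu)_\bullet$ on such sets.
\end{theorem}

\begin{proof}
Put $A=\Cf_nE$. Corollary~\ref{homg} gives a fiber sequence
\[
  E\to\Lan_nA\to\Pf_{n-1}\Lan_nA ,
\]
and the homology of the last term has only weights less than $n$. By the long
exact sequence and Schur's lemma, it suffices to show that $H_iE(k)$ has no
constituent of weight less than $n$ when $k\ge2n-1$. We may assume $n\ge1$.

Put $w=n-1$, and let $G\cong\Sy_{k-w}$ be the group of permutations of $k$
fixing $1,\dots,w$. Let $\Par(T)$ be the set of partially defined injections
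from $T$ to $w$, which is contravariant in $T\in\FI$. Restricting
$f:T\to k$ to the preimage of $\{1,\dots,w\}$ defines a natural map
$\FI(T,k)/G\to\Par(T)$. It is bijective when $|T|\le k-w$, and so in
particular when $|T|\le n$. Passing to spaces of $\Q$-valued functions and
using Lemma~\ref{generate}, we obtain
\[
  \Map\bigl(E,\Q^{\Par(-)}\bigr)\cong\Map\bigl(E,\Q^{\FI(-,k)/G}\bigr)
  \cong\Map(E(k),\Q)^{hG}.
\]

Consider the natural map $\bigoplus_{U\subseteq w}F_{U,\Q}\to\Q^{\Par(-)}$
sending an injection $j:U\to T$ to the indicator function of the partial
injections that extend $j^{-1}$. The assignment $(U,j)\mapsto j^{-1}$ is a
bijection onto $\Par(T)$. When $\Par(T)$ is ordered by extension, the matrix of
our map is unitriangular. So the map is invertible, and $\Q^{\Par(-)}$ is
$(n-1)$-polynomial.

As $E$ is $n$-homogeneous, the displayed spectra vanish. Thus
$\Hom_G(H_iE(k),\Q)=0$, which by Recollection~\ref{weights} excludes every
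constituent of weight at most $w$.
\end{proof}

\begin{corollary}
If $E$ is $n$-polynomial with values in $D(\Q)$, then each $H_iE$ is generated
on sets of size at most $2n$. If its values are finite-dimensional, then $H_iE$
is representation stable.
\end{corollary}

\begin{proof}
Restrict to sets of size at least $2n$, and let $j\le n$. By
Theorem~\ref{dictionary}, $H_*\Df_jE$ has weight exactly $j$, while
$H_*\Pf_{j-1}E$ has only smaller weights. The connecting maps of
$\Df_jE\to\Pf_jE\to\Pf_{j-1}E$ therefore vanish. So $H_iE$ has a finite
filtration whose quotients are sums of modules $V(\mu)_\bullet$ with
$|\mu|\le n$. In this range each of these has irreducible values and injective
transition maps, and is thus generated by its value at $2n$. This proves the
first claim. If its values are finite-dimensional, $H_iE$ is then finitely
generated, and finitely generated rational $\FI$-modules are representation
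stable \cite[Theorem~1.13]{CEF}.
\end{proof}

\section{Further questions}

The polynomial objects $W$ for which $\Map(E,W)\to\Map(\Cf E,\Cf W)$ is
invertible for all $E$ form a stable subcategory that is closed under retracts
and contains the tame objects. Does it contain anything besides their
retracts?

In view of Proposition~\ref{counter}, it would be useful to have a criterion
for completeness. Rationally, this amounts to asking which $\FI$-objects occur
as the coefficients of complete ones.

\end{document}
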